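\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\dabs}{\operatorname{D}^{\operatorname{abs}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
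\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}

\title[Kuznetsov Categories by Induction]{Kuznetsov Categories of Toric Complete Intersections by Induction on the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favero, Kaplan and Kelly proved that the derived category of a complete intersection of ample divisors in a smooth projective toric stack differs from its Kuznetsov and anti-Kuznetsov categories by exceptional collections. We give a short direct proof, based on one vanishing lemma for graded modules and one induction on the rank of the gauge group. We assume neither Kawamata's theorem on toric stacks nor a wall-crossing theorem. We also compute the lengths of the two collections.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a variety often becomes easier to understand once some exceptional objects are removed or added. The basic example is Orlov's theorem \cite{Orlov}: the derived category of a projective hypersurface and the category of graded matrix factorizations of its equation differ by an exceptional collection. These two categories belong to two phases of one gauged linear sigma model (GLSM) \cite{Witten,HHP,Segal,Shipman}.

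A complete intersection $Z$ in a toric variety also has a GLSM, usually with many phases. Favero, Kaplan and Kelly \cite{FKK} single out the phases next to the canonical character and next to its inverse. They call the resulting categories the \newterm{Kuznetsov category} $\cK$ and the \newterm{anti-Kuznetsov category} $-\cK$. In this paper we give a simpler proof of their main theorem \cite[Theorems 1.1 and 3.5]{FKK}.

\begin{theorem}[=Theorem~\ref{thm: main}]\label{thm: intro}
If $Z$ is a complete intersection of ample divisors in a smooth projective toric variety or Deligne--Mumford stack, then there are semiorthogonal decompositions
\[
\dbcoh{Z}=\langle \cK,E_1,\dots,E_t\rangle,
\qquad
-\cK=\langle \dbcoh{Z},E'_1,\dots,E'_s\rangle
\]
in which all $E_i$ and $E'_i$ are exceptional objects.
\end{theorem}

The only earlier proof we know is that of \cite{FKK}, which has three stages. First, the theorem of Ballard--Favero--Katzarkov \cite{VGIT} on variation of GIT describes the effect of crossing a wall. Next, a comparison of two secondary fans, a hyperplane separation argument and Gale duality show that each wall carries a projective toric stack with zero potential. Finally, Kawamata's theorem \cite{Kawamata} gives that stack a full exceptional collection.

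We replace the last two stages by a short induction. Ampleness gives the GLSM the following property:
\begin{equation}\label{star}\tag{$*$}
\parbox{0.8\textwidth}{\itshape in every nonconstant gauge-invariant monomial, the degrees of the variables that occur span the space of rational characters.}
\end{equation}
The smaller GLSM on a wall then has no nonconstant invariant monomials. So it satisfies \eqref{star} as well, and its Kuznetsov phase is empty. The statement being proved, in rank one less, therefore supplies the exceptional collection on the wall. We never need to identify the stack or the potential on the wall. For the first stage, we prove the required wall-crossing directly from one vanishing statement for graded modules (Lemma~\ref{lem: vanishing}).

The same induction counts the exceptional objects. Proposition~\ref{prop: count} gives a closed formula for $s$ and $t$. In particular they do not depend on the choices made in crossing walls, as was expected in \cite[Remark 3.6]{FKK}.

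Several of our ideas come from earlier work. Walking towards the canonical character is the strategy of \cite{FKK}. Theorem~\ref{thm: wall} is a special case of the theorem of \cite{VGIT}, and our proof condenses the window method of \cite{HHP,Segal,HL,VGIT}: the cohomological bound follows Segal, and the removal of extreme weights follows Halpern-Leistner and Ballard--Favero--Katzarkov. For zero potential, recursion into the walls is how Kawamata's theorem is reproved in \cite[Section 5]{VGIT}. Kite and Segal \cite{KS} study that recursion in general, and \eqref{star} rules out the nonzero proper subspaces that they call relevant. What we add is the use of \eqref{star} to run a single induction with a potential, the short route to Theorem~\ref{thm: wall}, and the count.

We quote only the results that translate Theorem~\ref{thm: intro} into graded algebra. They are the \v Cech description of factorization categories, the Cox presentation of a toric stack, and the equivalence between $\dbcoh{Z}$ and the geometric phase.

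\section{Kuznetsov categories and wall-crossing for abelian GLSMs}

In this section, we describe abelian GLSMs by graded polynomial rings and compare two adjacent phases. We work over $\CC$. In a semiorthogonal decomposition there are no morphisms from right to left, and a category listed as a component stands for its image under a fully faithful exact functor.

\begin{definition}
A \newterm{model} $(A,S,w)$ consists of:
\begin{itemize}
\item a finitely generated abelian group $A$;
\item a polynomial ring $S$ in finitely many variables, each with a \newterm{degree} in $A$ and a \newterm{charge} in $2\Z$, such that the degrees span $A_\Q:=A\otimes\Q$; and
\item a \newterm{potential} $w\in S$, that is, an element of degree $0$ and charge $2$, possibly zero.
\end{itemize}
\end{definition}

A model describes an abelian GLSM on $V=\Spec S$ with group $\Gamma=G\times\Gm$. Here $G$ has character group $A$, and the charge is twice the $\Gm$-weight. We do not require the action to be faithful. The \newterm{canonical character} $\theta_K\in A$ is minus the sum of the degrees of the variables.

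For $\theta\in A_\Q$, the semistable locus $V_\theta$ is the union of the sets $\{m\neq0\}$, where $m$ runs over the monomials whose degree in $A_\Q$ is a positive multiple of $\theta$. Equivalently,
\[
p\in V_\theta \iff \theta\in C(p),
\]
where $C(p)\subseteq A_\Q$ is the cone generated by the degrees of the variables not vanishing at $p$.

Consider the finitely many hyperplanes of $A_\Q$ spanned by degrees of variables. We call them \newterm{walls}, we call the open cones into which they cut $A_\Q$ \newterm{regions}, and we call the points of the regions \newterm{generic}. The boundary of each $C(p)$ lies in the walls, so $V_\theta$ is constant on each region. A generic point is \newterm{near} a point $\xi$ if no wall separates the two strictly. Every generic point sufficiently close to $\xi$ is near $\xi$.

For an invariant open set $U\subseteq V$, write $\cD(U):=\dabs(U,\Gamma,w)$ for the absolute derived category of coherent factorizations. Put $\cD_\theta:=\cD(V_\theta)$.

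\begin{definition}[{\cite[Definition 2.7]{FKK}}]\label{def: Kuz}
A \newterm{Kuznetsov category} $\cK$ is a category $\cD_\theta$ with $\theta$ interior to a closed GIT chamber containing $\theta_K$. Replacing $\theta_K$ by $-\theta_K$ defines an \newterm{anti-Kuznetsov category} $-\cK$.
\end{definition}

Since $V_\theta$ is constant on the interior of a chamber, we may always take this $\theta$ to be generic and near $\theta_K$, respectively near $-\theta_K$.

We compute in $\cD(U)$ in the usual way. From now on, modules are graded by degree and charge. A \newterm{factorization} of $w$ is a finitely generated projective $S$-module $F$ with an endomorphism $d$ of degree $0$ and charge $1$ such that $d^2=w$. Tensor products add potentials, and duals negate them. Suppose that $U$ is a finite union of sets $\{m\ne0\}$ with $m$ a monomial. If $N$ is any module with an endomorphism of degree $0$, charge $1$ and square zero, let $\HH(U,N)$ be the degree $0$ part of the cohomology of its total \v Cech complex on $U$. This does not depend on the cover. Every object of $\cD(U)$ is isomorphic to the restriction of a factorization, and
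\begin{equation}\label{eq: cech}
\Hom^*_{\cD(U)}(F,F')=\HH(U,F^\vee\otimes_S F').
\end{equation}
For the first fact, extend a coherent factorization to $V$ and apply \cite[Proposition 3.14]{BFK14}. For the second, see \cite[Section 2]{Shipman}, and compare \cite[Proposition 2.11]{LP}.\footnote{In \cite{Shipman} the group is a torus or is finite. This covers our case, since $[U/G]=[(U\times^GT)/T]$ for a torus $T\supseteq G$.} It follows that $F$ is zero in $\cD(U)$ if and only if $F[m^{-1}]$ is contractible for every $m$ in the cover.

Now let $\theta_+$ and $\theta_-$ lie in adjacent regions, separated by a wall $H$. Choose a point $\theta_0$ of their common facet that lies on no other wall, and put $U:=V_{\theta_0}$. Let $\lambda\colon A\to\Z$ be the surjection that vanishes on $H$ and has $\lambda(\theta_+)>0$. The \newterm{weight} of a homogeneous element is $\lambda$ of its degree. Write
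\[
S=R[x_1,\dots,x_h,y_1,\dots,y_q],
\]
where the $x_i$ have positive weights with sum $\eta_+$, the $y_j$ have negative weights with sum $-\eta_-$, and $R$ is generated by the variables of weight zero. We allow $h=0$ or $q=0$. Note that
\[
\eta_+-\eta_-=-\lambda(\theta_K).
\]
A bar denotes reduction modulo the ideal $(x,y)$. The \newterm{wall model} is $(\ker\lambda,R,\overline w)$, and we write $\cW$ for its category at $\theta_0$. The point $\theta_0$ is generic for the wall model, because a wall of that model and a degree outside $H$ together span a wall of $A_\Q$ other than $H$.

\begin{lemma}\label{lem: loci}
We have $V_{\theta_-}=U\setminus\{y=0\}$ and $V_{\theta_+}=U\setminus\{x=0\}$.
\end{lemma}

\begin{proof}
If $C(p)$ contains $\theta_-$, then it contains the closure of the region of $\theta_-$, and hence $\theta_0$. Also some $y_j(p)\neq0$, since $\lambda(\theta_-)<0$. Conversely, if $\theta_0\in C(p)$ and $y_j(p)\ne0$, then $C(p)$ contains $\theta_0+\epsilon\deg y_j$, which is in the region of $\theta_-$ for small $\epsilon>0$. The second equality is symmetric.
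\end{proof}

For a factorization $F$, the reduction $\overline F$ is the direct sum of its weight spaces $\overline F_k$. After a twist by a fixed element of $\lambda^{-1}(k)$, each $\overline F_k$ is a factorization for the wall model. The semistable locus of that model is $U\cap\Spec R$, so we obtain exact functors
\[
\Phi_k\colon\cD(U)\to\cW,\qquad F\mapsto\overline F_k.
\]
Let $\wt F$ be the finite set of integers $k$ with $\Phi_kF\neq0$. This makes sense for any potential. Since vanishing means local contractibility, we have $\wt F^\vee=-\wt F$ and $\wt(F\otimes F')\subseteq\wt F+\wt F'$. For an interval $I\subset\Z$, the \newterm{window} $\cC_I\subseteq\cD(U)$ is the full triangulated subcategory of objects with $\wt F\subseteq I$.

\begin{lemma}\label{lem: vanishing}
Let $L$ be an $S$-module concentrated in weights $\geq c$. Let $Q$ be a factorization of a potential that annihilates $L$, and suppose that $\wt Q\subset(-c,\infty)$. Then $\HH(U,Q\otimes_SL)=0$.
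\end{lemma}

\begin{proof}
By definition, $U$ is covered by sets $\{m\neq0\}$ with $m$ a monomial of weight zero, and their intersections have the same form. It suffices to show that $Q\otimes L[m^{-1}]$ is acyclic in weight zero for each such $m$. By passing to a direct limit, we may assume that $L$ is finitely generated. The $y_j$ lower weights, so $(y)^eL=0$ for some $e$.

If some $y_j$ divides $m$, then $L[m^{-1}]=0$. Otherwise $m\in R$, because $m$ has weight zero. Filter $L$ by the submodules $(x,y)^iL$. The $i$th one is concentrated in weights $\ge c+i-e$, so for large $i$ it contributes nothing in weight zero. Each successive quotient $L'$ is killed by $(x,y)$, and so contributes
\[
\bigoplus_{l\geq c}\overline Q_{-l}[m^{-1}]\otimes_RL'_l .
\]
This complex is contractible, since $-l\notin\wt Q$ for $l\ge c$.
\end{proof}

\begin{proposition}\label{prop: trim}
If $b-a\geq\eta_-$, then there are semiorthogonal decompositions
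\[
\cC_{[a,b]}=\langle\cW,\cC_{[a,b-1]}\rangle
\qquad\text{and}\qquad
\cC_{[a,b]}=\langle\cC_{[a+1,b]},\cW\rangle .
\]
Both copies of $\cW$ restrict to zero on $V_{\theta_-}$.
\end{proposition}

\begin{proof}
As $w$ has weight zero, we can write $w-\overline w=\sum_j y_jg_j$ with homogeneous $g_j$. Form the Koszul factorization of $w-\overline w$,
\[
P:=S\otimes_\CC\Lambda(e_1,\dots,e_q),\qquad
d=\delta+\sum_j g_je_j,\qquad \delta=\sum_j y_j\frac{\partial}{\partial e_j},
\]
where $e_j$ has the same degree as $y_j$ and charge one less. Since $de_j+e_jd=y_j$, it is contractible wherever some $y_j$ is invertible.

Represent an object of $\cW$ by a factorization $M$ over $R$, placed in weight $b$. Then $M\otimes_RP$ is a factorization of $w$, and it vanishes on $V_{\theta_-}$ by Lemma~\ref{lem: loci}. Its reduction is concentrated in weights $[b-\eta_-,b]$ and equals $M$ in weight $b$. So it lies in $\cC_{[a,b]}$, and $\Phi_b(M\otimes_RP)=M$. We claim that for every $F\in\cC_{[a,b]}$ the map
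\[
\Phi_b\colon\Hom^*_{\cD(U)}(F,M\otimes_RP)\longrightarrow\Hom^*_{\cW}(\Phi_bF,M)
\]
is bijective. Put $Q:=F^\vee\otimes_RM$, a factorization of $\overline w-w\in(y)$ with $\wt Q\subset[0,\infty)$. By \eqref{eq: cech}, the map in question is the composite
\[
\HH(U,Q\otimes_SP)\longrightarrow\HH(U,Q\otimes_SS/(y))\longrightarrow\HH(U,Q\otimes_SS/(x,y)).
\]
The second arrow is bijective by Lemma~\ref{lem: vanishing}, with $L=(x,y)/(y)$ and $c=1$. The first is bijective because the kernel of the surjection $Q\otimes P\to Q\otimes S/(y)$ is acyclic, and hence so are its localizations. Indeed, this kernel is exact for $\delta$, as $y$ is a regular sequence. The term of lowest exterior degree in a cycle is killed by $\delta$, so subtracting a boundary raises that lowest degree. After at most $q+1$ steps nothing is left.

The claim says that $\Phi_b\colon\cC_{[a,b]}\to\cW$ has a fully faithful right adjoint $M\mapsto M\otimes_RP$. The cone of each unit map lies in $\ker\Phi_b=\cC_{[a,b-1]}$, and this kernel has no morphisms to the image of the adjoint. This gives the first decomposition. For the second, take the first one for the potential $-w$ and the interval $[-b,-a]$, and apply the anti-equivalence $F\mapsto F^\vee$.
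\end{proof}

\begin{theorem}[cf.\ \cite{VGIT}]\label{thm: wall}
If $\lambda(\theta_K)\leq0$, then $\cD_{\theta_+}=\langle\cD_{\theta_-},\cW,\dots,\cW\rangle$, with $\eta_+-\eta_-$ copies of $\cW$.
\end{theorem}

\begin{proof}
Let $I$ be an interval of $\eta_-$ integers. We show that restriction $\cC_I\to\cD_{\theta_-}$ is an equivalence.

Every factorization lies in some $\cC_{[a,b]}$ with $[a,b]\supseteq I$. If $[a,b]\ne I$, then $b-a\ge\eta_-$, so Proposition~\ref{prop: trim} lets us discard an endpoint outside $I$ without changing the restriction to $V_{\theta_-}$. Repeating this proves essential surjectivity.

For full faithfulness, the \v Cech complex of $V\setminus\{y=0\}$ fits into the exact sequence
\[
0\to S\to\bigoplus_jS[y_j^{-1}]\to\dots\to S[(y_1\cdots y_q)^{-1}]\to L\to0,
\]
where $L$ has as an $R$-basis the monomials $x^\alpha y^{-\beta}$ with all $\alpha_i\ge0$ and all $\beta_j\geq1$. (For $q=0$ the sequence reads $S\cong L$.) Thus $L$ is concentrated in weights $\geq\eta_-$. For $F,F'\in\cC_I$, the complex $Q=F^\vee\otimes F'$ has $\wt Q\subset(-\eta_-,\infty)$, so $\HH(U,Q\otimes L)=0$ by Lemma~\ref{lem: vanishing}. Tensoring the sequence with $Q$ now shows that $\HH(U,Q)\to\HH(U\setminus\{y=0\},Q)$ is bijective. By Lemma~\ref{lem: loci}, this is full faithfulness.

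Exchanging $x$ and $y$ shows that the window of any interval of $\eta_+$ integers is equivalent to $\cD_{\theta_+}$. With $\mu=\eta_+-\eta_-\ge0$, Proposition~\ref{prop: trim} applied $\mu$ times gives
\[
\cD_{\theta_+}\cong\cC_{[1,\eta_+]}=\langle\cC_{[\mu+1,\eta_+]},\cW,\dots,\cW\rangle,
\]
and the first component is equivalent to $\cD_{\theta_-}$.
\end{proof}

\section{Kuznetsov categories for ample complete intersections}

Let $X$ be a smooth projective toric variety or Deligne--Mumford stack. Write $X=[U_X/G]$ for its Cox presentation, where $U_X\subseteq\A^n=\Spec\CC[z_1,\dots,z_n]$ and $G$ has character group $A=\operatorname{Pic}X$. We use three standard facts (see \cite[Chapter 5 and Section 14.1]{CLS}, and \cite{BCS} for stacks):
\begin{enumerate}
\item[(a)] points of $U_X$ have finite stabilizers;
\item[(b)] the only monomial in the $z_i$ of degree $0$ is $1$;
\item[(c)] for every ample class in $A_\Q$, the semistable locus in $\A^n$ is $U_X$.
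\end{enumerate}

Let $D_1,\dots,D_r\in A$ be ample, and let $Z\subseteq X$ be the zero locus of a regular section $(f_1,\dots,f_r)$ of $\bigoplus_j\mathcal O_X(D_j)$. We do not assume that $Z$ is smooth. The GLSM associated with $Z$ is the model
\[
S=\CC[z_1,\dots,z_n,u_1,\dots,u_r],\qquad w=\sum_j u_jf_j,
\]
in which the $z_i$ have charge $0$, and $u_j$ has degree $-D_j$ and charge $2$. The theorem of Isik, Shipman and Hirano (\cite{Isik,Shipman}, \cite[Proposition 4.8]{Hirano}), which does not involve ampleness, gives an equivalence
\begin{equation}\label{eq: ISH}
\dbcoh{Z}\cong\cD(U_X\times\A^r).
\end{equation}

For a model, condition \eqref{star} says that the degrees of the variables dividing any nonconstant monomial of degree $0$ span $A_\Q$. The next lemma is our only use of ampleness.

\begin{lemma}\label{lem: ample}
The model associated with $Z$ satisfies \eqref{star}, and $V_\theta=U_X\times\A^r$ for ample $\theta$.
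\end{lemma}

\begin{proof}
Let $z^\alpha u^\beta$ be a nonconstant monomial of degree $0$. By (b) we have $\beta\neq0$, so $\deg z^\alpha=\sum\beta_jD_j$ is ample. By (c), a point of $\A^n$ whose nonzero coordinates are exactly those dividing $z^\alpha$ lies in $U_X$. By (a), the degrees of these coordinates span $A_\Q$.

Similarly, if the degree of $z^\alpha u^\beta$ is a positive multiple of an ample $\theta$, then $\deg z^\alpha$ is ample. So (c) gives $V_\theta\subseteq U_X\times\A^r$. The monomials with $\beta=0$ give the reverse inclusion.
\end{proof}

\begin{proposition}\label{prop: induction}
Let $(A,S,w)$ be a model satisfying \eqref{star}, and let $\theta,\theta'$ be generic. Suppose that $\theta'$ is near $\theta_K$ or that $\theta$ is near $-\theta_K$. Then
\[
\cD_\theta=\langle\cD_{\theta'},E_1,\dots,E_t\rangle
\]
for some $t\geq0$ and some exceptional objects $E_i$.
\end{proposition}

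\begin{proof}
We use induction on the rank of $A$. In rank zero, $\theta=\theta'$. In general, after moving $\theta$ slightly within its region, the segment from $\theta$ to $\theta'$ meets the walls one at a time. At each of them $\lambda(\theta)>0>\lambda(\theta')$, so either hypothesis forces $\lambda(\theta_K)\leq0$. By Theorem~\ref{thm: wall}, it suffices to find a full exceptional collection, possibly empty, in each wall category $\cW$.

The degrees of the variables of $R$ lie in a hyperplane. So by \eqref{star}, the ring $R$ has no nonconstant monomial of degree $0$. In particular, the wall model satisfies \eqref{star}.

If $R=\CC$, then $\ker\lambda$ is finite and $\overline w=0$. In this case $\cW$ is the bounded derived category of finite-dimensional $\ker\lambda$-graded vector spaces, and the one-dimensional spaces form a full exceptional collection.

Otherwise, let $a_1,\dots,a_k$ be the degrees of the variables of $R$. The canonical character $-\sum a_i$ of the wall model is not in the cone generated by the $a_i$. For if it were, there would be a relation $\sum c_ia_i=0$ in $A_\Q$ with all $c_i>0$, and a multiple of it would give a nonconstant monomial of degree $0$. The cone is closed, so we can choose a generic $\theta_0'$ near $-\sum a_i$ and outside the cone. Its semistable locus is empty. The inductive hypothesis for $\theta_0$ and $\theta_0'$ now says that $\cW$ has a full exceptional collection.
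\end{proof}

\begin{theorem}\label{thm: main}
Let $Z\subseteq X$ be a complete intersection of ample divisors as above. For any Kuznetsov category $\cK$ and any anti-Kuznetsov category $-\cK$ of its GLSM, there are semiorthogonal decompositions
\[
\dbcoh{Z}=\langle \cK,E_1,\dots,E_t\rangle,
\qquad
-\cK=\langle \dbcoh{Z},E'_1,\dots,E'_s\rangle
\]
in which all $E_i$ and $E'_i$ are exceptional objects.
\end{theorem}

\begin{proof}
Choose a generic ample class $\theta$. By Lemma~\ref{lem: ample} and \eqref{eq: ISH}, the model satisfies \eqref{star} and $\cD_\theta\cong\dbcoh{Z}$. Write $\cK=\cD_{\theta'}$ and $-\cK=\cD_{\theta''}$, with $\theta'$ near $\theta_K$ and $\theta''$ near $-\theta_K$. Apply Proposition~\ref{prop: induction} to the pairs $(\theta,\theta')$ and $(\theta'',\theta)$.
\end{proof}

\begin{remark}
For $r=0$ and $\dim X>0$ the Kuznetsov phase is empty, by (b) and the last paragraph of the proof of Proposition~\ref{prop: induction}. So Kawamata's theorem \cite{Kawamata}, that $\dbcoh{X}$ has a full exceptional collection, is recovered as a special case.
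\end{remark}

We finish by counting the exceptional objects. For a generic point $\theta$ of any model, put
\[
\nu(\theta):=\sum_J\,\bigl|A/\langle\deg z: z\in J\rangle\bigr|,
\]
where $J$ runs over the sets of variables whose degrees form a basis of $A_\Q$ and generate a cone containing $\theta$.

\begin{proposition}\label{prop: count}
The decomposition constructed in Proposition~\ref{prop: induction} has $t=\nu(\theta)-\nu(\theta')$, whichever path and whichever full exceptional collections on the walls are used. Hence in Theorem~\ref{thm: main},
\[
t=\nu(\theta)-\min\nu
\qquad\text{and}\qquad
s=\max\nu-\nu(\theta),
\]
where $\theta$ is a generic ample class and the extrema are taken over all generic points.
\end{proposition}

\begin{proof}
We use the same induction. At a wall, let $\nu_0$ be the function $\nu$ of the wall model. The collection that we found in $\cW$ has length $\nu_0(\theta_0)$. This is clear if $R=\CC$, and otherwise it follows from the inductive hypothesis, since $\nu_0(\theta_0')=0$. Any other full exceptional collection has the same length, namely the rank of $K_0(\cW)$.

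By Lemma~\ref{lem: loci}, a set $J$ is counted for $\theta_+$ but not for $\theta_-$ exactly when its degrees form a basis, its cone contains $\theta_0$, and it contains some $x_i$ but no $y_j$. Since $\theta_0$ is generic for the wall model, these are the sets $J_0\cup\{x_i\}$ with $J_0$ counted in $\nu_0(\theta_0)$. Such a set contributes $\lambda(\deg x_i)$ times as much as $J_0$ does. Together with the symmetric statement, this gives
\[
\nu(\theta_+)-\nu(\theta_-)=(\eta_+-\eta_-)\,\nu_0(\theta_0),
\]
which is the number of exceptional objects contributed by this wall. Summing over the walls proves the first claim. Finally, $t\geq0$ in every instance of Proposition~\ref{prop: induction}. So $\nu$ attains its minimum at every point near $\theta_K$ and its maximum at every point near $-\theta_K$.
\end{proof}

\begin{example}
For a hypersurface of degree $d$ in $\mathbb P^{n-1}$, the function $\nu$ takes the values $n$ and $d$. We obtain the $|n-d|$ exceptional objects of Orlov's theorem.

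For a hypersurface of bidegree $(d,e)$ in $\mathbb P^{m-1}\times\mathbb P^{n-1}$ with $d,e>0$, the values of $\nu$ are $mn$, $me$ and $nd$, the first being its value on the ample cone. Therefore
\[
t=mn-\min\{mn,me,nd\},\qquad s=\max\{mn,me,nd\}-mn.
\]
\end{example}

\end{document}
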